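\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{Signs of the inverses of restricted Stirling\\ and Lah number matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $R\subseteq\N$ with $1\in R$, consider the three matrices that count partitions of $[n]$ into $k$ sets, cycles or lists, all with sizes in $R$. Engbers, Galvin and Smyth proved that their inverses alternate in sign and count forests when $R$ has ``no exposed odds'', also after stretching $R$ along an arithmetic progression. They asked exactly which $R$ give alternating inverses.

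We answer this completely for Stirling numbers of the second kind, for every $R$ and every stretching, and in each alternating case we write the entries as counts of colored forests. For example, if $1,2\in R\ne\N$, then the inverse alternates if and only if the least positive integer missing from $R$ is odd. The same criterion is necessary for the other two matrices, and for Lah numbers it is sufficient when no size from $2$ to $8$ is allowed. For all three matrices we extend the forest interpretation to an exponentially larger class of sets. Finally, we show that the three matrices need not alternate together, which settles another question of the same authors, and that for cycles and lists no finite automaton recognizes the alternating sets.
\end{abstract}

\section{Introduction}\label{sec-intro}

Let $\N=\{1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. Given $R\subseteq\N$, write ${n\brace k}_R$, ${n\brack k}_R$ and $L(n,k)_R$ for the numbers of partitions of $[n]$ into $k$ sets, $k$ cycles and $k$ lists, respectively, in which every block has size in $R$. The choice $R=\N$ gives the Stirling numbers of the second and first kinds and the Lah numbers. We always assume $1\in R$. Each of the three arrays is then a lower unitriangular matrix, and we denote the entries of the inverses by ${n\brace k}^{-1}_R$, ${n\brack k}^{-1}_R$ and $L(n,k)^{-1}_R$. In the classical case these entries have sign $(-1)^{n-k}$.

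For $d\ge1$ put $s_d(n)=d(n-1)+1$ and $R(d)=\{s_d(n):n\in R\}$. The inverse entries for $R(d)$ vanish unless $d\mid n-k$.

\begin{defn}
The pair $(R,d)$ is \emph{set-alternating} if $(-1)^{(n-k)/d}{n\brace k}^{-1}_{R(d)}\ge0$ whenever $d\mid n-k$. It is \emph{cycle-alternating} or \emph{list-alternating} if the same holds for ${n\brack k}^{-1}_{R(d)}$ or $L(n,k)^{-1}_{R(d)}$, respectively. When $d=1$ we apply these terms to $R$ itself.
\end{defn}

A set $R$ has \emph{no exposed odds} if $2\in R$ and both neighbors of each odd element $n\ge3$ of $R$ are in $R$. The main theorem of Engbers, Galvin and Smyth \cite[Theorems 3.8 and 3.9]{EGS} says that for such $R$ and every $d$, the pair $(R,d)$ is alternating in all three senses, and each inverse entry counts a family of forests up to sign. They asked for a characterization of the alternating pairs \cite[Question 6.2]{EGS}, and whether the three notions agree when $d=1$ \cite[Question 6.5]{EGS}.

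Several other papers bear on these questions. B\'enyi, M\'endez, Ram\'irez and Wakhare \cite{BMRW} express the inverse Stirling numbers through M\"obius functions when $R$ is closed under a substitution operation. The closest work is a later paper of Engbers, Galvin and Smyth \cite{EGS2} on multiplicative inverses. In our notation, it conjectures that the reciprocal of $\sum_{n\in R}(-x)^{n-1}/(n-1)!$ has non-negative coefficients whenever the least positive integer missing from $R$ is odd. It proves this for sets with no exposed odds, and when the missing integer is $3$ or $5$. By Lemma \ref{lem:increasing} below, those sets are set-alternating. On the Lah side, the compositional inverse of $t-t^{d+1}+t^{2d+1}$ arises in operad theory. Markl and Remm \cite{MR} showed that it has a negative coefficient for $d\le6$, and Dotsenko, Markl and Remm \cite{DMR} showed that it has none for $d=7$.

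Our main result (Theorem \ref{thm:sets}) determines all set-alternating pairs. For cycles and lists we do not have a complete characterization. We give a necessary condition, which for lists is sufficient when the blocks are large (Theorem \ref{thm:lists}), and a sufficient condition much weaker than having no exposed odds (Theorem \ref{thm:balanced}). We also show that no rule as simple as the one for sets can exist (Theorem \ref{thm:automata}). Here are some special cases.

\begin{cor}\label{cor:special}
Suppose that $1,2\in R$.
\begin{enumerate}
\item $R$ is set-alternating if and only if $R=\N$ or $\min(\N\setminus R)$ is odd.
\item $(R,d)$ is set-alternating for every $d\ge2$, and list-alternating for every $d\ge8$.
\item If $R\cap[N]$ has at least as many even as odd elements for each $N\ge2$, then $(R,d)$ is alternating in all three senses for every $d$.
\item The set $\{1,2,5\}$ is set-alternating but neither list- nor cycle-alternating. The set $\{1,2,9\}$ is set- and list-alternating but not cycle-alternating.
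\end{enumerate}
\end{cor}

Section \ref{sec:notation} fixes notation and Section \ref{sec:results} states the results. The tools are collected in Section \ref{sec:prelim} and the proofs are in Section \ref{sec:proofs}. Section \ref{sec:discussion} describes what remains open.

\section{Notation}\label{sec:notation}

For real formal power series we write $A\preceq B$ if no coefficient of $B-A$ is negative. This order is preserved by multiplying by a series $\succeq0$, and by substituting a series $\succeq 0$ with zero constant term for the variable. We write $F^{-1}$ for the compositional inverse and $1/F$ for the reciprocal. We set
\[
X_j=\frac{x^j}{j!},\qquad T_j=X_j-X_{j+1}-X_{j+3}-X_{j+5}-\cdots,\qquad \lambda(w)=-\log(1-w),
\]
and $H_n=1+1/2+\cdots+1/n$.

Let $c_j$ be $1/j!$, $1/j$ or $1$ according as we are counting sets, cycles or lists. The \emph{set}, \emph{cycle} or \emph{list series} of $(R,d)$ is
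\[
F(x)=\sum_{n\in R}(-1)^{n-1}c_{s_d(n)}x^{s_d(n)},
\]
and $G$ always denotes $F^{-1}$.

A \emph{forest on $[n]$} is an unordered collection of rooted trees whose vertex sets partition $[n]$. Thus every vertex is labeled, whereas in \cite{EGS} only the leaves are. A forest is \emph{increasing} if each child is larger than its parent. It has \emph{ordered children} if the children of each vertex are arranged in a list. A \emph{run} of a list of integers is a maximal increasing block of consecutive entries.

\section{Results}\label{sec:results}

\begin{defn}
The pair $(R,d)$ is \emph{admissible} if both of the following hold.
\begin{itemize}
\item[(A)] For each odd $n\in R$ with $n\ge3$, the number $n-1$ is a sum of numbers of the form $m-1$ with $m\in R$ even, repetitions being allowed.
\item[(B)] If $d=1$ and $2\in R$, then $R=\N$ or $\min(\N\setminus R)$ is odd.
\end{itemize}
\end{defn}

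Condition (A) is automatic when $2\in R$, so at most one of the two conditions is ever at issue.

\begin{thm}\label{thm:sets}
Let $1\in R\subseteq\N$ and $d\ge1$. Then $(R,d)$ is set-alternating if and only if it is admissible.
\end{thm}

The proof also gives a forest interpretation for every admissible pair.

\begin{thm}\label{thm:colors}
Let $(R,d)$ be admissible, with set series $F$. Put $\Phi=F\circ\lambda$ if $d=1$ and $[4]\subseteq R$, and $\Phi=F$ otherwise. Then the numbers $\gamma_j$ defined by $1/\Phi'(x)=\sum_{j\ge0}\gamma_jx^j/j!$ are non-negative integers.

Consider increasing forests on $[n]$ in which each vertex with $j$ children receives one of $\gamma_j$ colors. In the first case, $\bigl|{n\brace k}^{-1}_{R(d)}\bigr|$ counts these forests together with an arrangement of their components into $k$ cycles. In the second case it counts these forests with $k$ components.
\end{thm}

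For $R=\N$ and $d=1$ we get $\Phi(x)=x$. The forests then have no edges, and we recover the Stirling numbers of the first kind.

\begin{thm}\label{thm:lists}
Every cycle-alternating or list-alternating pair is admissible, and hence set-alternating. If $R(d)$ contains none of $2,3,\ldots,8$, then $(R,d)$ is list-alternating if and only if it is admissible.
\end{thm}

Excluding only $2,\ldots,7$ is not enough; see Example \ref{ex:odd}. We next describe a class of sets for which all three inverses count explicit families of forests.

\begin{defn}\label{def:balanced}
Suppose $1,2\in R$, and let $r$ be the largest integer with $[r]\subseteq R$. (If $R=\N$, take $r=\infty$ and read congruence mod $r$ as equality.) For $N\ge2$, let $\eta_N$ be the number of even elements minus the number of odd elements of
\[
\{n\in R:\ n\le N,\ \ n\equiv N\text{ or }N-1 \pmod r\}.
\]
We call $R$ \emph{balanced} if $r$ is even or infinite and $\eta_N\ge0$ for all $N\ge2$.

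For balanced $R$, a \emph{decoration} of a list of length $j$ is a sequence of integers $(i_0;i_1,\ldots,i_t)$ with $t\ge0$ and $d(i_0+\cdots+i_t)=j$, subject to the following. The entry $i_0$ is non-negative and congruent to $0$ or $1$ mod $r$. Each later entry $i$ is positive and carries one of $\eta_{i+1}$ colors.
\end{defn}

\begin{claim}
Every set with no exposed odds is balanced.
\end{claim}

\begin{proof}
Clearly $r$ is even or infinite. The number $\eta_N$ is a sum of contributions from the pairs $\{M-1,M\}$ with $M=N,N-r,N-2r,\ldots$ positive. A pair with $M\ge2$ contributes at least $0$. The pair $\{0,1\}$ contributes $-1$, but whenever it occurs so does $\{r,r+1\}$, which contributes $1$.
\end{proof}

\begin{thm}\label{thm:balanced}
Let $R$ be balanced, let $d\ge1$, and suppose $d\mid n-k$. Consider forests on $[n]$ with $k$ components and ordered children. After multiplication by $(-1)^{(n-k)/d}$,
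\begin{enumerate}
\item $L(n,k)^{-1}_{R(d)}$ counts these forests with each list of children decorated;
\item ${n\brack k}^{-1}_{R(d)}$ counts the increasing ones with each list of children decorated;
\item ${n\brace k}^{-1}_{R(d)}$ counts the increasing ones with each run of each list of children decorated.
\end{enumerate}
\end{thm}

\begin{ex}
The sets with $r=2$ that are balanced are those of Corollary \ref{cor:special}(3). One is $\{1,2,4,5\}$, for which the set and cycle cases were tested to $1200$ terms in \cite{EGS}. When $d=1$, a list of length $j$ has $\lfloor j/3\rfloor+1$ decorations for this set.

To count such sets, encode each $i\ge4$ as an up step if $i$ is even and in $R$, or odd and not in $R$, and as a down step otherwise. Every walk that stays non-negative gives a balanced set. So $[n]$ has at least $\binom{n-3}{\lfloor (n-3)/2\rfloor}=\Omega(2^n/\sqrt n)$ balanced subsets. Only $O(3^{n/2})$ subsets have no exposed odds, since such a set meets each pair $\{2i,2i+1\}$ in one of three ways.
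\end{ex}

The three notions of alternation already differ when $2$ is the only even element.

\begin{thm}\label{thm:odd}
Let $O$ be a non-empty set of odd integers greater than $1$, let $R=\{1,2\}\cup O$, and let $d\ge1$. Then $(R,d)$ is not cycle-alternating. It is list-alternating if and only if
\begin{equation}\label{eq:odd}
1-(d+1)u+\sum_{n\in O}s_d(n)u^{n-1}
\end{equation}
has a zero in $(0,1)$.
\end{thm}

\begin{ex}\label{ex:odd}
For $O=\{3\}$, the quadratic \eqref{eq:odd} has a zero in $(0,1)$ exactly when $d\ge7$. This contains the results of \cite{MR,DMR} quoted in the introduction. For $O=\{3,5\}$ and $d=7$, the inequality $u^4\ge0.1u^2-0.0025$ gives
\[
1-8u+15u^2+29u^4\ge0.9275-8u+17.9u^2>0.
\]
So this admissible pair, for which $R(d)=\{1,8,15,29\}$, is not list-alternating.
\end{ex}

The \emph{word} of a finite set $R$ is the binary string of length $\max R$ with ones in the positions belonging to $R$. A finite automaton reading this word can decide whether $R$ has no exposed odds. By Corollary \ref{cor:special}(1), it can also decide whether a set containing $1$ and $2$ is set-alternating.

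\begin{thm}\label{thm:automata}
No finite automaton decides, from the word of a finite set $R\supseteq\{1,2\}$, whether $R$ is cycle-alternating. The same is true for list-alternation.
\end{thm}

\section{Preliminary lemmas}\label{sec:prelim}

We begin by passing from matrices to series.

\begin{lemma}\label{lem:riordan}
In each of the three cases, if $d\mid n-k$ then $(-1)^{(n-k)/d}$ times the $(n,k)$ entry of the inverse matrix for $R(d)$ equals $n!\,[y^n]\,G(y)^k/k!$. In particular, $(R,d)$ is alternating if and only if $G\succeq0$.
\end{lemma}

\begin{proof}
Let $f(x)=\sum_{j\in R(d)}c_jx^j$. Column $k$ of the inverse matrix has exponential generating function $(f^{-1})^k/k!$ \cite[Lemma 4.1]{EGS}. If $\zeta^d=-1$, then $F(x)=\zeta^{-1}f(\zeta x)$, so $G(y)=\zeta^{-1}f^{-1}(\zeta y)$. Compare coefficients, noting that all exponents of $G$ are $1$ mod $d$.
\end{proof}

The next lemma is the standard enumeration of increasing trees \cite{BFS}.

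\begin{lemma}\label{lem:increasing}
Let $\Phi(x)=x+\cdots$ and $1/\Phi'(x)=\sum_j\gamma_jx^j/j!$. Give each vertex with $j$ children the weight $\gamma_j$, and each forest the product of its vertex weights. Then $n!\,[y^n]\,\Phi^{-1}(y)^k/k!$ is the total weight of the increasing forests on $[n]$ with $k$ components. In particular, $1/\Phi'\succeq0$ implies $\Phi^{-1}\succeq0$.
\end{lemma}

\begin{proof}
The series $\Psi=\Phi^{-1}$ is determined by $\Psi(0)=0$ and $\Psi'=\sum_j\gamma_j\Psi^j/j!$. Deleting the root shows that the exponential generating function of weighted increasing trees satisfies the same equation.
\end{proof}

Our test for a non-negative reciprocal is the following. The assertion about $1/p$ in its proof is due to Piontkovskii \cite{Pio}; see also the appendix of \cite{Shen}.

\begin{lemma}\label{lem:majorant}
Let $A\succeq0$ have zero constant term. Let $\mu_2,\mu_3,\ldots\ge0$, and suppose that $1-z_0+\sum_k\mu_kz_0^k\le0$ for some $z_0>0$. If $P(0)=1$ and $P\preceq1-A+\sum_k\mu_kA^k$, then $1/P\succeq0$.
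\end{lemma}

\begin{proof}
Let $p(z)=1-z+\sum_k\mu_kz^k$. For $n\ge1$, the coefficient of $z^n$ in $p(z)/(1-z/z_0)$ is
\[
z_0^{-n}\Bigl(1-z_0+\sum_{k\le n}\mu_kz_0^k\Bigr)\le0.
\]
So this quotient has a non-negative reciprocal, and therefore so does $p$. Thus $B=1/p(A)\succeq0$. The series $\Delta=p(A)-P\succeq0$ has zero constant term, so $1/P=B/(1-B\Delta)\succeq0$.
\end{proof}

For negative results we use a refinement of the critical point test of \cite{MR}.

\begin{lemma}\label{lem:concave}
Let $F(x)=x+\cdots$ be a real series with radius of convergence greater than $x_0>0$. If $F'>0$ on $[0,x_0]$ and $F''(x_0)>0$, then $F^{-1}$ has a negative coefficient.
\end{lemma}

\begin{proof}
The function $g$ inverse to $F$ on $[0,x_0]$ is analytic at every point of $[0,F(x_0)]$, and its Taylor series at $0$ is $F^{-1}$. Pringsheim's theorem \cite[Theorem IV.6]{FS} says that a non-negative series with finite positive radius of convergence $\varrho$ is singular at $\varrho$. So if $F^{-1}\succeq0$, its radius of convergence exceeds $F(x_0)$, and $g''(F(x_0))\ge0$. But $g''(F(x_0))=-F''(x_0)/F'(x_0)^3<0$.
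\end{proof}

We also need Gessel's run theorem \cite{Gessel}, which was applied to sets with no exposed odds in \cite{EGS2}.

\begin{lemma}\label{lem:runs}
Suppose $p_0=1$ and $1/\sum_jp_jx^j=\sum_j\rho_jx^j$. Then the coefficient of $x^n/n!$ in $1/\sum_jp_jx^j/j!$ is the sum, over permutations of $[n]$, of the product of $\rho_{|I|}$ over their runs $I$.
\end{lemma}

\begin{proof}
The coefficient is a sum over ordered set partitions of $[n]$, where a block of size $j$ has weight $-p_j$. Writing each block in increasing order turns such a partition into a permutation with each run cut into pieces. The ways of cutting a run of length $j$ have total weight $\rho_j$.
\end{proof}

\begin{lemma}\label{lem:esym}
Let $e_j$ be the elementary symmetric functions of finitely many positive numbers $x_i$, with $\sum x_i=h$ and $\sum x_i^2\le p$. Then
\begin{gather}
he_j-pe_{j-1}\le(j+1)e_{j+1}\le he_j\qquad(j\ge1),\label{eq:newton}\\
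h^k-\tbinom k2ph^{k-2}\le k!\,e_k\le h^k\qquad(k\ge2).\label{eq:union}
\end{gather}
\end{lemma}

\begin{proof}
The difference $he_j-(j+1)e_{j+1}$ is the sum over $i$ of $x_i^2$ times the $(j-1)$st elementary symmetric function of the other numbers. This gives \eqref{eq:newton}. The difference $h^k-k!\,e_k$ consists of the terms of $h^k$ with a repeated index, and a union bound gives \eqref{eq:union}.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of necessity in Theorems \ref{thm:sets} and \ref{thm:lists}}

We show that if $(R,d)$ is not admissible, then $G$ has a negative coefficient in all three cases.

Suppose (A) fails, and let $n$ be the least element at which it does. Let $M$ be the additive monoid generated by the numbers $d(m-1)$ with $m\in R$ even, and put $\nu=s_d(n)$. Then $\nu-1\notin M$. Write $F=F_0+c_\nu x^\nu+O(x^{\nu+1})$, where $F_0$ consists of the terms of lower degree. All exponents of $x/F_0$ lie in $M$, so Lagrange inversion gives
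\[
[y^\nu]F_0^{-1}=\nu^{-1}[x^{\nu-1}](x/F_0)^\nu=0.
\]
Hence $[y^\nu]G=-c_\nu<0$.

Now suppose (B) fails, so that $d=1$ and $q=\min(\N\setminus R)$ is even and at least $4$.

For cycles, $F=\log(1+x)+x^q/q+O(x^{q+1})$, so $[y^q]G=1/q!-1/q<0$.

For lists, $F=x/(1+x)+x^q-\delta x^{q+1}+O(x^{q+2})$ with $\delta\in\{0,1\}$. Since $G=y+y^2+\cdots$, the series $v=G/(1+G)$ equals $y-y^q+(\delta-q)y^{q+1}+O(y^{q+2})$. From $G=v/(1-v)$ we get $[y^{q+1}]G=\delta-q-1<0$.

For sets, put $r=q-2$. Then $F'\succeq e^{-x}+T_{r+1}$, and so $F''\succeq-e^{-x}+T_r$. Let $x_0=(r+1)/2$. For $0\le x\le x_0$ and $j\in\{r,r+1\}$ we have
\[
T_j\ge X_j\left(1-\tfrac12-\tfrac18-\cdots\right)=X_j/3.
\]
Thus $F'>0$ on $[0,x_0]$. The inequality of arithmetic and geometric means gives $x_0^r\ge r!$, so $F''(x_0)\ge1/3-e^{-3/2}>0$. Lemma \ref{lem:concave} now applies. \qed

\subsection{Proofs of sufficiency and of Theorem \ref{thm:colors}}

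Let $(R,d)$ be admissible. The case $R=\{1\}$ is trivial, so assume $R\neq\{1\}$.

\medskip\noindent\textbf{Case 1: $d\ge2$ or $2\notin R$.} We treat sets and lists together. Let $w_j=1/j!$ for sets and $w_j=j+1$ for lists. Then $F'=1-A+C$, where
\[
A=\sum_{\substack{m\in R\\ m\text{ even}}}w_{d(m-1)}x^{d(m-1)},\qquad
C=\sum_{\substack{n\in R,\ n\ge3\\ n\text{ odd}}}w_{d(n-1)}x^{d(n-1)}.
\]
By (A), each exponent $j$ of $C$ is a sum $j_1+\cdots+j_k$ of exponents of $A$. Here $k$ is even, because $n-1$ is even and each $m-1$ is odd. The ratio $w_{j_1+\cdots+j_k}/(w_{j_1}\cdots w_{j_k})$ is non-increasing in each $j_i$. So if all exponents of $A$ are at least $D$, then
\[
C\preceq\sum_{k=2,4,\ldots}\mu_kA^k,\qquad\text{where }\mu_k=w_{kD}/w_D^k.
\]
For sets we may take $D=2$, and then
\[
\sum_k\mu_k2^k=\sum_{k=2,4,\ldots}\frac{2^{2k}}{(2k)!}\le\cosh2-3<1.
\]
For lists, under the hypothesis of Theorem \ref{thm:lists}, we may take $D=8$, and then
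\[
\sum_k\mu_k2^k=\sum_{i\ge1}(16i+1)\left(\frac4{81}\right)^i=\frac{5492}{5929}<1.
\]
In both cases Lemma \ref{lem:majorant} with $z_0=2$ gives $1/F'\succeq0$, so $G\succeq0$ by Lemma \ref{lem:increasing}. This completes the proof of Theorem \ref{thm:lists}, and from now on $F$ is the set series.

\medskip\noindent\textbf{Case 2: $d=1$ and $\min(\N\setminus R)=3$.} Here $F'\preceq1-x+X_4+X_6+\cdots$. Since $\cosh2-3<1$, Lemma \ref{lem:majorant} with $A=x$ and $z_0=2$ gives $1/F'\succeq0$. This case is also in \cite{EGS2}.

\medskip\noindent\textbf{Case 3: $d=1$ and $[4]\subseteq R$.} Put $\Phi=F\circ\lambda$. Since $G=\lambda\circ\Phi^{-1}$ and $\lambda\succeq0$, it suffices to show that $1/\Phi'\succeq0$. If $R=\N$ then $\Phi'=1$. Otherwise $\min(\N\setminus R)=r+1$ with $r\ge4$ even, and
\[
F'\preceq e^{-x}-T_r.
\]
The right side corresponds to the extremal set identified in \cite{EGS2}. The new step is the substitution $x=\lambda(w)$, which gives
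\[
\Phi'(w)\preceq1-\frac{T_r(\lambda(w))}{1-w}.
\]

To expand this, define $\sigma_j(n)$ and $\omega_j(n)$ for $n\ge0$ and all integers $j$ by
\[
\sum_j\sigma_j(n)z^j=\prod_{i=1}^n\Bigl(1+\frac zi\Bigr),\qquad
\omega_j(n)=\sigma_j(n)-\sigma_{j+1}(n)-\sigma_{j+3}(n)-\cdots.
\]
The product is the coefficient of $w^n$ in $(1-w)^{-1-z}=e^{z\lambda(w)}/(1-w)$. Therefore
\begin{equation}\label{eq:Phi}
\Phi'(w)\preceq1-\sum_{n\ge0}\omega_r(n)w^n.
\end{equation}
Setting $z=\pm1$ shows that, for $n\ge1$, the $\sigma_j(n)$ with $j$ of either parity sum to $(n+1)/2$. Hence for $n\ge1$ and all $j$,
\begin{equation}\label{eq:omega}
\omega_j(n)\ge-\frac{n+1}2,\qquad\omega_j(n)=\omega_j(n-1)+\frac{\omega_{j-1}(n-1)}n.
\end{equation}
In particular, $\omega_r(n)\ge\omega_r(n-1)-1/2$ for $n\ge2$. The numbers $\omega_r(n)$ are eventually negative. The point of the next lemma is that they are first large on a long enough interval.

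\begin{lemma}\label{lem:window}
For each even $r\ge4$ there is an $m\ge20$ such that $\omega_r(n)\ge0$ for $n<m$, and $\omega_r(n)\ge\sqrt2$ for $m\le n\le2m-1$.
\end{lemma}

Assuming the lemma, let $A=\sqrt2\,w^m/(1-w)$. The coefficient of $w^n$ in $A-A^2/4$ is $0$ for $n<m$. It is $\sqrt2$ for $m\le n\le2m-1$, and it decreases by exactly $1/2$ at each later step. So it never exceeds $\omega_r(n)$, and \eqref{eq:Phi} gives
\[
\Phi'\preceq1-A+A^2/4.
\]
Lemma \ref{lem:majorant} with $\mu_2=1/4$ and $z_0=2$ yields $1/\Phi'\succeq0$. This proves Theorem \ref{thm:sets}.

\medskip
In all three cases we have shown that the numbers $\gamma_j$ of Theorem \ref{thm:colors} are non-negative. They are integers because $\Phi'$ is the exponential generating function of an integer sequence starting with $1$. Theorem \ref{thm:colors} now follows from Lemmas \ref{lem:riordan} and \ref{lem:increasing}, using in Case 3 the identity
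\[
\frac{G^k}{k!}=\frac{\lambda(\Phi^{-1})^k}{k!}=\sum_\ell{\ell\brack k}_{\N}\frac{(\Phi^{-1})^\ell}{\ell!}.
\]

\subsection{Proof of Lemma \ref{lem:window}}

For $n\ge1$, let $e_j$ be the elementary symmetric functions of $1/2,1/3,\ldots,1/n$, and put $h=H_n-1$. Lemma \ref{lem:esym} applies with $p=0.645>\pi^2/6-1$. We have $\sigma_j(n)=e_j+e_{j-1}$, so the upper bound in \eqref{eq:newton} gives, for $j\ge2$ and $h<j+2$,
\begin{equation}\label{eq:lower}
\omega_j(n)=e_{j-1}-\sum_{i\ge j+1}e_i\ \ge\ e_{j-1}\left(1-\frac{h^2}{j(j+1)}\cdot\frac1{1-h/(j+2)}\right).
\end{equation}
In particular,
\begin{equation}\label{eq:nonneg}
\omega_j(n)\ge0\qquad\text{if}\qquad\frac{h^2}{j(j+1)}+\frac h{j+2}\le1.
\end{equation}
Also $\omega_j(0)=0$ for $j\ge1$.

\medskip\noindent\textbf{The case $r\ge10$.} Let $m$ be the least integer with $H_m-1\ge(r+1)/2$. Then $m>100$, as $H_{100}<6.5$. For $n\le2m-2$ we have $H_n<H_{m-1}+\log2$, so $h<(r+2.4)/2$. The expression
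\[
\frac{(r+2.4)^2}{4r(r-1)}+\frac{r+2.4}{2(r+1)}
\]
decreases with $r$ and is less than $0.991$ at $r=10$. So $\omega_{r-1}(n)\ge0$ for $n\le2m-2$, by \eqref{eq:nonneg}. By \eqref{eq:omega}, $\omega_r(n)$ is non-decreasing for $0\le n\le2m-1$. It remains to show that $\omega_r(m)\ge\sqrt2$.

Take $n=m$, so that $(r+1)/2\le h\le(r+1.02)/2$. Then $h^2/(r(r+1))\le0.28$ and $h/(r+2)\le1/2$, so \eqref{eq:lower} gives $\omega_r(m)\ge0.44\,e_{r-1}$.

Put $\kappa_j=(j+1)e_{j+1}/e_j$. We claim that
\[
\kappa_j\ge h\left(1-0.8\,j/h^2\right)\qquad(0\le j\le r-2).
\]
Indeed, $\kappa_0=h$. If the claim holds for $j-1$, then
\[
\kappa_{j-1}\ge h\left(1-\frac{3.2(r-3)}{(r+1)^2}\right)\ge0.81h,
\]
and the lower bound in \eqref{eq:newton} gives $\kappa_j\ge h-0.645j/\kappa_{j-1}\ge h-0.8j/h$.

For these $j$ we have $0.8j/h^2\le3.2(r-2)/(r+1)^2<0.22$. Moreover $1-\tau\ge e^{-1.14\tau}$ for $0\le\tau\le0.22$. Since $(r-1)!\,e_{r-1}=\kappa_0\cdots\kappa_{r-2}$, we obtain
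\[
\omega_r(m)\ge0.44\,b_r\exp\left(-1.824\,\frac{(r-1)(r-2)}{(r+1)^2}\right),\qquad\text{where }b_r=\frac{((r+1)/2)^{r-1}}{(r-1)!}.
\]
For $r=10$ this exceeds $0.44\cdot12.6\cdot0.33>1.8$. By Bernoulli's inequality,
\[
\frac{b_{r+1}}{b_r}=\frac{r+2}{2r}\Bigl(1+\frac1{r+1}\Bigr)^{r-1}\ge\frac{r+2}{r+1}>1.
\]
So for $r\ge12$ the bound exceeds $0.44\,b_{12}\,e^{-1.824}>0.44\cdot21.9\cdot0.16>1.5$.

\medskip\noindent\textbf{The cases $r=4,6,8$.} For $n\le20$ we have $h<2.6$, so $\omega_r(n)\ge0$ by \eqref{eq:nonneg}. For larger $n$ we start from the values at $n=20$. The numbers $\sigma_j(20)={21\brack j+1}_{\N}/20!$ are rounded to five places in the table below, and $\sigma_0(20)=1$. The lower bounds in the last row follow from
\[
\omega_j(20)=\sigma_j(20)+\sigma_{j-1}(20)+\sigma_{j-3}(20)+\cdots-10.5.
\]
\begin{center}\small
\begin{tabular}{c|cccccccc}
$j$&1&2&3&4&5&6&7&8\\\hline
$\sigma_j(20)$&3.59774&5.67378&5.29036&3.30380&1.47971&0.49597&0.12797&0.02591\\
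$\omega_j(20)\ge$&$-5.91$&$-1.23$&1.46&1.69&0.95&0.36&0.10&0.02
\end{tabular}
\end{center}
For $j\le0$ we use $\omega_j(20)\ge-10.5$.

For $n\ge20$, let $\varepsilon_k$ be the elementary symmetric functions of $1/21,\ldots,1/n$, and let $t=\varepsilon_1$. Then $\log((n+1)/21)\le t\le\log(n/20)$, and \eqref{eq:union} applies to the $\varepsilon_k$ with $p=0.05$. Splitting the product that defines $\sigma_j(n)$ gives
\[
\omega_r(n)=\sum_{k\ge0}\omega_{r-k}(20)\,\varepsilon_k.
\]
The terms with $k\le r-3$ are non-negative. For $t<r+1$ the remaining terms sum to at least $-U_r(t)$, where
\[
U_r(t)=1.23\,\frac{t^{r-2}}{(r-2)!}+5.91\,\frac{t^{r-1}}{(r-1)!}+\frac{10.5}{1-t/(r+1)}\cdot\frac{t^r}{r!}.
\]
Each bound on $U_r$ below needs checking only at the largest value of $t$, since $U_r(t)/t^i$ is increasing for $i\le r-2$.

For $r=4$ take $m=20$. If $20\le n\le39$, then $t\le0.7$ and $U_4(t)\le1.09t$. So
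\[
\omega_4(n)\ge1.69+1.46t-1.09t>\sqrt2.
\]

For $r=6$ take $m=51$. If $20\le n\le101$, then $t\le1.62$ and $U_6(t)\le0.48t^2$. So
\[
\omega_6(n)\ge0.36+0.95t+1.69\,\frac{t^2-0.05}2-0.48t^2\ge0.31+0.95t+0.36t^2.
\]
This is positive, and for $n\ge51$ it exceeds $1.45$ because $t\ge0.9$.

For $r=8$ take $m=140$. If $20\le n\le279$, then $t\le2.7$ and $U_8(t)\le0.06t^4$. So
\begin{align*}
\omega_8(n)&\ge0.02+0.1t+0.36\,\frac{t^2-0.05}2+0.95\,\frac{t^3-0.15t}6+1.69\,\frac{t^4-0.3t^2}{24}-0.06t^4\\
&\ge0.15(t^2+t^3).
\end{align*}
This is non-negative, and for $n\ge140$ it exceeds $1.5$ because $t\ge1.9$. \qed

\subsection{Proof of Theorem \ref{thm:balanced}}

Let $P(u)=\sum_{n\in R}(-u)^{n-1}$. The coefficient of $u^{N-1}$ in $(1+u)P(u)$ is the number of odd elements minus the number of even elements of $R\cap\{N-1,N\}$. Summing along residue classes mod $r$ gives
\[
\frac{(1+u)P(u)}{1-u^r}=1-\sum_{i\ge1}\eta_{i+1}u^i,
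\]
where $u^\infty=0$. Hence
\[
\frac1{P(u)}=\frac{1+u}{1-u^r}\cdot\frac1{1-\sum_{i\ge1}\eta_{i+1}u^i}.
\]
It follows that $1/P(x^d)=\sum_j\rho_jx^j$, where $\rho_j$ is the number of decorations of a list of length $j$.

For lists, $F(x)=xP(x^d)$, so $G=y\sum_j\rho_jG^j$. This is the equation for the exponential generating function of labeled rooted trees with ordered, decorated lists of children.

For cycles, $F'(x)=P(x^d)$. So Lemma \ref{lem:increasing} applies with $\gamma_j=j!\,\rho_j$, which is the number of ways to order $j$ children and decorate the resulting list.

For sets, $F'$ is obtained from $P(x^d)$ by replacing each $x^j$ with $x^j/j!$. By Lemma \ref{lem:runs}, $\gamma_j$ is now the number of ways to order $j$ children and decorate each run, and Lemma \ref{lem:increasing} applies again.

In each case Lemma \ref{lem:riordan} finishes the proof. \qed

\subsection{Proofs of Theorems \ref{thm:odd} and \ref{thm:automata} and Corollary \ref{cor:special}}

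\begin{proof}[Proof of Theorem \ref{thm:odd}]
Put $u=x^d$. For cycles, $F'=1-u+\sum_{n\in O}u^{n-1}$, which is positive on $[0,1)$. For lists, $F'$ is the series \eqref{eq:odd}. In both cases $F''(x)>0$ for $x$ slightly less than $1$. Lemma \ref{lem:concave} therefore rules out cycle-alternation, and it rules out list-alternation when \eqref{eq:odd} has no zero in $(0,1)$. If \eqref{eq:odd} vanishes at $u_0\in(0,1)$, then Lemma \ref{lem:majorant} with $A=(d+1)x^d$ and $z_0=(d+1)u_0$ gives $1/F'\succeq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:automata}]
In each case we give sets $R_{a,g}$, for even $a\ge4$ and even $g\ge2$, whose words have the form $\alpha_a0^g\beta$ with $\beta$ fixed. They will satisfy:
\begin{itemize}
\item[(i)] for fixed $a$, the set $R_{a,g}$ is alternating for all large $g$;
\item[(ii)] for fixed $g$, the set $R_{a,g}$ is not alternating for all large $a$.
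\end{itemize}
This suffices. Suppose that a deterministic automaton with $K$ states decides alternation. By (ii) we can fix $a$ so that it rejects $\alpha_a0^g\beta$ for $g=2,4,\ldots,2K$. Every state reached by a word $\alpha_a(00)^i$ with $i\ge1$ is reached for some $1\le i\le K$. So the automaton rejects for every $g$, contrary to (i).

In both families $F$ will be a polynomial with positive leading coefficient. So (i) follows from $1/F'\succeq0$, and by Lemma \ref{lem:concave}, (ii) follows from $F'>0$ on $[0,\infty)$.

For cycles take $R_{a,g}=\{1,2,a,a+g+1,a+g+3\}$. Then
\[
F'=1-A+x^{a+g}+x^{a+g+2},\qquad A=x+x^{a-1}.
\]
For (i), note that $[x^j]A^k=\binom k2$ when $k=j-2(a-2)$. Take $\mu_k=1/\binom k2$ for $k\in\{g-a+4,g-a+6\}$, and $z_0=1+1/(g+2)$. Then $\sum_k\mu_kz_0^k=O(g^{-2})$, so Lemma \ref{lem:majorant} applies for large $g$. For (ii), write
\[
F'=1-x+x^{a-1}(x^{g+1}+x^{g+3}-1),
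\]
and let $x_g\in(0,1)$ be the zero of the last factor. Then $F'>0$ on $[x_g,1)$ and $F'\ge1$ on $[1,\infty)$. On $[0,x_g]$ we have $F'\ge1-x_g-x_g^{a-1}$, which is positive for large $a$.

For lists take $R_{a,g}=[a]\cup\{N\}$ with $N=a+g+1$. Then $F=(x-x^{a+1})/(1+x)+x^N$, and
\[
(1+x)^2F'=1-A+C,\qquad A=(a+1)x^a+ax^{a+1},\qquad C=Nx^{N-1}(1+x)^2.
\]
For (i), if $j\ge a^2$ and $k=\lfloor j/a\rfloor$, then $ka\le j\le k(a+1)$, so $[x^j]A^k\ge4^k$. The three coefficients of $C$ are at most $2N$. So for large $g$ we have $C\preceq\sum_k\mu_kA^k$ with
\[
\sum_k\mu_k2^k\le6N\,2^{-\lfloor(N-1)/a\rfloor}\le1.
\]
By Lemma \ref{lem:majorant}, $1/F'=(1+x)^2/(1-A+C)\succeq0$. For (ii), let $x_g\in(0,1)$ solve $x^g(1+x)=1$. If $x\ge x_g$, then $C\ge Nx^a(1+x)\ge A$. If $0\le x\le x_g$, then $A\le2(a+1)x_g^a$, which is less than $1$ for large $a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:special}]
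Parts 1 and 2 follow from Theorems \ref{thm:sets} and \ref{thm:lists}, and part 3 is the case $r=2$ of Theorem \ref{thm:balanced}. Part 4 follows from part 1 and Theorem \ref{thm:odd}. Indeed, $1-2u+5u^4$ is positive on $(0,1)$, because $5u^4>2u-1$ at $u=1/2$ and the difference increases from there, while $1-2u+9u^8$ is negative at $u=0.6$.
\end{proof}

\section{Discussion and some open questions}\label{sec:discussion}

Theorems \ref{thm:sets} and \ref{thm:lists} settle Question 6.2 of \cite{EGS} for sets, and for lists when no block size from $2$ to $8$ is allowed. They leave it open for cycles and for the remaining list cases. Theorem \ref{thm:automata} excludes one kind of answer.

In view of Theorem \ref{thm:odd}, one might hope instead for an analytic answer: that an admissible pair is alternating whenever $F$ is concave up to a positive critical point. This fails for cycles. If $R=\{1,2,3,4,7,8\}$ and $d=1$, then $F'=(1-x)(1+x^2+x^6)$ decreases from $1$ to $0$ on $[0,1]$. However, Lagrange inversion around $e^y-1$ gives
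\[
9!\,[y^9]G=1+4!{10\brace6}_{\N}-5!{10\brace7}_{\N}+8!+\frac{9!}5=-44855.
\]

Theorem \ref{thm:lists} and Corollary \ref{cor:special}(4) decide five of the six possible implications among the three kinds of alternation. The sixth is the following.

\begin{question}
Is every cycle-alternating pair list-alternating?
\end{question}

By Theorem \ref{thm:lists}, the answer is yes when $R(d)$ contains none of $2,\ldots,8$.

The colors in Theorem \ref{thm:balanced} are described directly in terms of $R$. Those in Theorem \ref{thm:colors} are counted by the coefficients of a reciprocal, which we showed to be non-negative by estimates. So the request for a bijective treatment in \cite[Question 6.3]{EGS} still stands.

\begin{question}
Is there a sign-reversing involution that proves Theorem \ref{thm:sets} for all admissible pairs?
\end{question}

Finally, we have not proved the conjecture of \cite{EGS2}. In Case 3 it asserts that $1/F'\succeq0$, whereas we show only that this series becomes non-negative after the substitution $x=\lambda(w)$. A proof of the conjecture would allow $\Phi=F$ throughout Theorem \ref{thm:colors}.

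\end{document}
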